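# A short proof that the canonical entanglement entropy of free fermions is finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longo and Xu proved that the vacuum of the chiral free Fermi net has finite entropy on the canonical intermediate type I factor. Their proof uses an explicit two-interval modular conjugation and estimates for Hankel operators. We give a proof that uses neither. It rests on a 2×2 block matrix, the resolvent formula for the square root, and the fact that the Hardy projection commutes with $z$ up to rank one. It also improves their Schatten exponent $q>2/3$ to every $q>0$ and gives an explicit bound on the entropy.

## 1. The theorem

### Setting

We regard a separable complex Hilbert space $\mathcal H$ as a real Hilbert space, with inner product $(f,g)=\operatorname{Re}\langle f,g\rangle$ and complex structure $\iota$. Thus $\iota^*=-\iota$ and $\iota^2=-1$. Subspaces $L\subset \mathcal H$, their projections $P_L$, orthogonal complements and singular values are all taken over $\mathbb R$. A closed subspace $L$ is *standard* if
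$$L\cap\iota L=L^\perp\cap\iota L^\perp=0 .$$

On the Fermi Fock space of $\mathcal H$, let $\Omega$ be the vacuum, $\omega$ the vacuum state, and $c(f)$ the sum of the creation and annihilation operators of $f$. Then $c(f)^2=\|f\|^2$ and $c(f)\Omega=f$. Put $\mathcal M(L)=\{c(f):f\in L\}''$. The Klein transformation $k$ is $1$ on even vectors and $i$ on odd vectors.

For **$r$ complex fermions**, $\mathcal H=L^2(S^1;\mathbb C^r)$ and $\iota=i(2P-1)$, where $P$ is the Hardy projection. For **$r$ real fermions**, $\mathcal H$ is the fixed subspace of the involution $f\mapsto\bar z\bar f$, which commutes with $\iota$ and with all characteristic functions $\chi_Y$. In both cases we write $H(Y)=\chi_Y\mathcal H$ and $\mathcal M(Y)=\mathcal M(H(Y))$.

Fix nonempty, nondense open arcs $I,\tilde I$ with $\bar I\subset\tilde I$. Let $J$ be the vacuum modular conjugation of the graded relative commutant of $\mathcal M(I)$ in $\mathcal M(\tilde I)$. The *canonical intermediate algebra* [DL, LX] is
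$$\mathcal F=\mathcal M(I)\vee kJ\,\mathcal M(I)\,Jk^{-1}.$$
Write $A=I$ and $B=S^1\setminus\tilde I$. Let $z_0$ be the midpoint of $A$, and put
$$\theta=\frac{\sup_{z\in A}|z-z_0|}{\inf_{z\in B}|z-z_0|}<1 .$$

**Theorem.** *For $r$ complex or $r$ real free fermions, the following hold.*

**(a)** *$\mathcal F=\mathcal M(F)$ for a closed subspace $F$, and $[P_F,\iota]$ lies in the Schatten class $\mathcal L^q$ for every $q>0$. In the complex case, $(1-P)P_FP\in\mathcal L^q$ for every $q>0$.*

**(b)** *$\mathcal F$ is a type I factor. The density matrix $\rho$ of $\omega|_{\mathcal F}$ satisfies $\operatorname{Tr}\rho^\alpha<\infty$ for every $\alpha>0$, and*
$$S(I,\tilde I):=-\operatorname{Tr}\rho\log\rho\ \le\ \frac{8r}{1-\sqrt\theta}.$$

**(c)** *For the net of $r$ commuting $U(1)$-currents, there is a discrete type I algebra between the algebras of $I$ and $\tilde I$ whose vacuum entropy obeys the same bound. So the lower entanglement entropy of that net is finite.*

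### Previous work

Longo and Xu [LX] proved (a) for $q>2/3$, and the finiteness of the entropies in (b) and (c). They move the arcs to a symmetric position and compute the two-interval modular conjugation through an isomorphism between one fermion and two. This expresses $P_F$ through two explicit symbols. They check that the jumps of these symbols cancel at the endpoints, deduce the decay of the Fourier coefficients, and prove a Schatten estimate for the resulting Hankel operators.

I know of no other proof. Xu [X2] continued the Hankel analysis and obtained an upper bound logarithmic in the cross ratio. Panebianco and Wegener [PW] treat further nets, taking the fermionic theorem as input. Bueno and Casini [BC] and Dutta, Faulkner and Lin [DFL] study the same quantity, under the name reflected entropy, numerically and in limiting regimes.

### What is new

The proof below needs no formula for the modular conjugation in terms of functions on the circle. It bounds everything by the two-point function between the separated arcs,
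$$X=\chi_A\,\iota\,\chi_B ,$$
whose singular values decay exponentially for an elementary reason. Möbius covariance, the fermion isomorphism, the endpoint cancellations and the Hankel estimates all drop out. Real and complex fermions are treated together, and the split property comes out as a consequence. The range $0<q\le 2/3$ and the explicit bound go beyond [LX].

The individual tools have precedents.

- The block form in Step 1 is Halmos's two-subspace form [Ha], equivalently the usual purification of a quasi-free state [PS]. It is used for finite systems in [BC].
- Step 2 is a displacement-rank argument, as in [BT].
- The inequality in Step 3 is a case of results of Birman, Koplienko and Solomyak [BKS] for $q=1$, and of Ricard [Ri] for $q<1$. We prove it in full.
- Xu [X1] used resolvent integrals and the condition $X\in\mathcal L^{1/2}$ to prove finiteness of a different quantity, the mutual information.

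## 2. Standard facts

We use two general facts about a standard subspace $L$ and its one-particle modular conjugation $j_L$. Neither involves an estimate or any feature of the model.

**(F1)** ([Fo], [Wa, §13].) The vector $\Omega$ is cyclic and separating for $\mathcal M(L)$. The graded commutant of $\mathcal M(L)$ is $\mathcal M(L^\perp)$. The modular conjugation of $\mathcal M(L)$ is $J_L=k^{-1}\Lambda(\iota j_L)$, where $\Lambda$ denotes second quantisation. In particular,
$$kJ_L\,c(f)\,J_Lk^{-1}=c(\iota j_Lf).$$

**(F2)** ([RvD].) The operator $j_L$ is the isometric factor in the polar decomposition of $P_L-P_{\iota L}$.

Let $s_n(T)$ be the $n$-th singular value of $T$, that is, its distance from the operators of rank less than $n$. Put
$$N_q(T)=\sum_n s_n(T)^q .$$
For $0<q\le1$, the functional $N_q$ is subadditive [Mc]. By Fatou's lemma, this extends to norm-convergent series. By the Leibniz rule, for contractions $U,V$ and any bounded $E$,
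$$N_q([E,UV])\le N_q([E,U])+N_q([E,V]).\tag{1}$$

Finally, $H(Y)$ is standard whenever $Y$ and its complement each contain an arc. Indeed, if $f$ and $\iota f$ vanish on an arc, so do the Hardy functions $Pf$ and $\overline{(1-P)f}$. Then $f=0$ by the F. and M. Riesz uniqueness theorem.

## 3. Proof of the theorem

### Step 1. The canonical subspace in block form

Let $K=H(A)\oplus H(B)$, a standard subspace. By (F1), $\mathcal M(\tilde I)$ is the graded commutant of $\mathcal M(B)$. So the graded relative commutant that defines $J$ is $\mathcal M(L)$, with $L=K^\perp$.

Relative to $\mathcal H=K\oplus L$, write
$$\iota=\begin{pmatrix}G&-T^*\\T&G'\end{pmatrix},\qquad G^*=-G .$$
The equation $\iota^2=-1$ gives $T^*T=1+G^2$ and $TG+G'T=0$. Standardness says that $T$ and $T^*$ are injective. We may therefore identify $L$ with $K$ by the polar part of $T$, after which $T$ becomes the positive injective operator
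$$R=\sqrt{1+G^2}.$$
Since $R$ commutes with $G$ and has dense range, $G'=-G$. Thus
$$\iota=\begin{pmatrix}G&-R\\R&-G\end{pmatrix}.\tag{2}$$

Since $P_{\iota L}=-\iota P_L\iota$, we have
$$\iota(P_L-P_{\iota L})=\iota P_L-P_L\iota=-\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}R&0\\0&R\end{pmatrix}.$$
By (F2) and uniqueness of the polar decomposition, $-\iota j_L$ is the flip of the two summands.

Let $E$ be the projection of $K$ onto $H(A)$. By (F1), $\mathcal F=\mathcal M(F)$, where
$$F=H(A)+\iota j_LH(A)=EK\oplus EK\subset H(\tilde I).$$
This is the subspace $F$ of [LX]. Since $P_F=E\oplus E$, equation (2) gives
$$[P_F,\iota]=\begin{pmatrix}[E,G]&-[E,R]\\ [E,R]&-[E,G]\end{pmatrix},\qquad [E,G]=X+X^*.\tag{3}$$

### Step 2. The singular values of $X$

Work first on $L^2(S^1;\mathbb C^r)$, and let $u$ be multiplication by $z-z_0$. The commutator $[P,u]$ kills every Fourier mode except $z^{-1}$. So $[\iota,u]$ has real rank $2r$, and $[\iota,u^n]$ has real rank at most $2rn$. Now
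$$X=(\chi_Au^n)\,\iota\,(u^{-n}\chi_B)+\chi_A\,[\iota,u^n]\,(u^{-n}\chi_B),$$
and the first term has norm at most $\theta^n$. Hence $s_{2rn+1}(X)\le\theta^n$ for all $n\ge0$, and
$$N_p(X)\le\frac{2r}{1-\theta^p}\qquad(p>0).\tag{4}$$
Restriction to a subspace does not increase singular values, so (4) also holds for real fermions.

### Step 3. Passing through the square root

**Lemma.** *Let $D\ge0$ be bounded, let $E$ be an orthogonal projection, and let $0<q\le1$. Then*
$$N_q([E,\sqrt D])\le C_q\,N_{q/2}([E,D]),$$
*where $C_q<\infty$ depends only on $q$. One can take $C_1=4/\pi$.*

*Proof.* Put $\sigma_n=s_n([E,D])$ and $W_\lambda=\lambda(\lambda+D)^{-1}$ for $\lambda>0$. Each $W_\lambda$ is a contraction. We have
$$[E,W_\lambda]=[E-\tfrac12,W_\lambda]=-\lambda^{-1}W_\lambda[E,D]W_\lambda ,$$
and therefore
$$s_n([E,W_\lambda])\le\min(1,\sigma_n/\lambda).\tag{5}$$
The formula $\sqrt D=\frac1\pi\int_0^\infty(1-W_\lambda)\lambda^{-1/2}\,d\lambda$ gives
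$$[E,\sqrt D]=-\frac1\pi\int_0^\infty[E,W_\lambda]\,\frac{d\lambda}{\sqrt\lambda}.\tag{6}$$
Since $\int_0^\infty\min(1,\sigma/\lambda)\lambda^{-1/2}\,d\lambda=4\sqrt\sigma$, the triangle inequality for the trace norm proves the case $q=1$.

For $q<1$ we turn the integral into a sum. For $\frac12\le t\le1$ there is the Neumann series
$$W_{t\mu}=\sum_{m\ge1}t(1-t)^{m-1}W_\mu^m .$$
Insert it in (6) on each interval $[\mu/2,\mu]$, with $\mu\in2^{\mathbb Z}$. This gives
$$[E,\sqrt D]=-\sum_{\mu\in2^{\mathbb Z}}\sum_{m\ge1}\gamma_m\sqrt\mu\,[E,W_\mu^m],\qquad 
\gamma_m=\frac1\pi\int_{1/2}^1\sqrt t\,(1-t)^{m-1}dt\le2^{-m}.$$
The series converges absolutely in norm, because $\|[E,W_\mu^m]\|\le m\min(1,\sigma_1/\mu)$. Subadditivity, (1) and (5) now yield
$$N_q([E,\sqrt D])\le\Big(\sum_{m\ge1}m\,2^{-mq}\Big)\sum_n\ \sum_{\mu\in2^{\mathbb Z}}\min(\mu,\sigma_n^2/\mu)^{q/2}.$$
The innermost sum splits at $\mu=\sigma_n$ into two geometric series. Each has ratio $2^{-q/2}$ and largest term at most $\sigma_n^{q/2}$. This proves the lemma. ∎

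Apply the lemma to $D=1+G^2$. By (1) and (3),
$$N_{q/2}([E,D])\le2N_{q/2}([E,G])\le4N_{q/2}(X).$$
Also $N_q(X)\le N_{q/2}(X)$, because $\|X\|\le1$. Adding the four entries of the matrix in (3), we obtain
$$N_q([P_F,\iota])\le(4+8C_q)\,N_{q/2}(X)\qquad(0<q\le1).\tag{7}$$
The right side is finite by (4).

In the complex case, ordinary multiplication by $i$ commutes with $\iota$, $\chi_A$ and $\chi_B$, and hence with $P_F$. So $[P_F,\iota]=2i[P_F,P]$. Since $(1-P)P_FP=(1-P)[P_F,P]$, part **(a)** is proved.

### Step 4. The entropy

We diagonalise the state on $\mathcal M(F)$ in the usual way. Put $G_F=P_F\iota|_F$ and $T_F=(1-P_F)\iota|_F$. Then
$$G_F^*=-G_F,\qquad -G_F^2=1-T_F^*T_F,$$
and $T_F$ is compact by (a).

The operator $G_F$ is injective. Indeed, if $0\ne x\oplus y\in F$, then $(-y)\oplus x\in F$, and (2) gives
$$\big((-y)\oplus x,\ \iota(x\oplus y)\big)=(x,Rx)+(y,Ry)>0 .$$
So on each eigenspace of $T_F^*T_F$, the operator $G_F$ is a positive multiple of an orthogonal complex structure. Hence $F$ has an orthonormal basis $\{e_n,f_n\}$ with
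$$G_Fe_n=g_nf_n,\qquad G_Ff_n=-g_ne_n,\qquad 0<g_n\le1 .$$
The numbers $t_n=\sqrt{1-g_n^2}$, each taken twice, are the eigenvalues of $|T_F|$. Relative to $F\oplus F^\perp$, the commutator $[P_F,\iota]$ is off-diagonal, with entries $-T_F$ and $-T_F^*$. Therefore
$$\sum_n t_n^q=\tfrac14N_q([P_F,\iota])<\infty\qquad(q>0).\tag{8}$$

The operators $b_n=\frac12\big(c(e_n)+ic(f_n)\big)$ generate $\mathcal F$ and satisfy the canonical anticommutation relations. The planes $\operatorname{span}(e_n,f_n)$ are mutually orthogonal for the complex inner product. By Wick's rule, $\omega$ is therefore the product of the even one-mode states with occupation probabilities
$$p_n=\|b_n\Omega\|^2=\tfrac14\|e_n+\iota f_n\|^2=\tfrac12(1-g_n).$$
Note that $4p_n(1-p_n)=t_n^2$ and $p_n\le t_n^2/2$. In particular $\sum p_n<\infty$, so
$$\rho=\bigotimes_n\operatorname{diag}(1-p_n,\ p_n)$$
is a density matrix on the Fock space $\mathcal K$ of the modes $b_n$. It represents $\omega$ on the $*$-algebra they generate.

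The GNS representation of this algebra, on $\overline{\mathcal F\Omega}$, is thus a multiple of its irreducible representation on $\mathcal K$. Since $\Omega$ is separating for $\mathcal F\subset\mathcal M(\tilde I)$, restriction to $\overline{\mathcal F\Omega}$ is faithful on $\mathcal F$. Hence $\mathcal F\cong B(\mathcal K)$, with vacuum density matrix $\rho$.

For every $\alpha>0$, (8) gives
$$\operatorname{Tr}\rho^\alpha=\prod_n\big((1-p_n)^\alpha+p_n^\alpha\big)\le\exp\sum_np_n^\alpha<\infty .$$
Let $h(p)=-p\log p-(1-p)\log(1-p)$. By Jensen's inequality,
$$h(p_n)\le2\log\big(\sqrt{p_n}+\sqrt{1-p_n}\big)=\log(1+t_n)\le t_n .$$
Using (8) and (7) with $q=1$, we conclude that
$$S(I,\tilde I)=\sum_nh(p_n)\le\Big(1+\frac8\pi\Big)N_{1/2}(X)\le4\sum_n\sqrt{s_n(X)}.\tag{9}$$
Together with (4), this proves **(b)**. The entropy bound needs only the case $q=1$ of the lemma.

Two further statements of [LX] follow at once.

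- Their one-particle entropy is that of $P_FP_{\iota F^\perp}|_F=T_F^*T_F$. It is finite by (8).
- The data $(\mathcal H,\iota,\chi_A,\chi_B)$ of a complex fermion are the direct sum of two copies of those of a real fermion. So the real fermion has exactly half the entropy.

### Step 5. Currents

As in [LX], the net of $r$ currents is the fixed-point net of $r$ complex fermions under the gauge group $\mathbb T^r$, restricted to the gauge-invariant vectors. The gauge group commutes with $\iota$, $\chi_A$ and $\chi_B$, so it preserves $\mathcal F$. Thus
$$\mathcal M(I)^{\mathbb T^r}\subset\mathcal N:=\mathcal F^{\mathbb T^r}\subset\mathcal M(\tilde I)^{\mathbb T^r}.$$
Restriction to the invariant vectors is faithful on these algebras, because $\Omega$ is separating.

The gauge action preserves both $\omega$ and the trace of $\mathcal F$, so $\rho\in\mathcal N$. As $\omega|_{\mathcal F}$ is faithful, the eigenprojections of $\rho$ have finite rank and sum to $1$. Hence $\mathcal N$ is a countable direct sum:
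$$\mathcal N=\bigoplus_jB(\mathcal K_j)\otimes1_{m_j},\qquad\rho=\bigoplus_j\rho_j\otimes1_{m_j},\qquad m_j<\infty .$$
The density matrix of $\omega|_{\mathcal N}$ is $\bigoplus_jm_j\rho_j$. Its entropy is
$$S(I,\tilde I)-\sum_jm_j\operatorname{Tr}(\rho_j)\log m_j\le S(I,\tilde I).$$
This proves **(c)** and completes the proof of the theorem. ∎

## 4. Two by-products

These are not needed for the theorem.

### The logarithmic bound

**Corollary.** *If $\delta$ is the arc distance from $I$ to $S^1\setminus\tilde I$, then*
$$S(I,\tilde I)\le104\,r\,\big(1+\log_3(\pi/\delta)\big).$$

*Proof.* Cut $A$ at the midpoint of $\tilde I$ and at the points whose distance from $B$ is $3\delta,9\delta,27\delta,\dots$, whenever these points lie in $A$. This produces at most $2(1+\log_3(\pi/\delta))$ arcs $A_j$. The half-length $\ell_j$ of each is at most its distance from $B$.

The midpoint of $A_j$ is then at distance at least $2\ell_j$ from $B$, and $2\ell_j\le\pi$. So Step 2 applies to $A_j$ with
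$$\theta_j\le\frac{\sin(\ell_j/2)}{\sin\ell_j}\le\frac1{\sqrt2}.$$
It gives $N_{1/2}(\chi_{A_j}\iota\chi_B)\le2r/(1-2^{-1/4})<13r$. Sum over $j$ and apply (9). ∎

For two antipodal gaps of length $\delta$, the cross ratio is $\eta=\sin^2(\delta/2)$. By Möbius invariance, the corollary recovers the bound $O(|\log\eta|)$ of [X2], with an explicit constant.

### Other free Fermi fields

Apart from standardness, the circle entered the proof of (a) and (b) only in Step 2. Let $H_A\perp H_B$ be any standard subspaces of $\mathcal H$ whose sum is standard, and put $X=P_{H_A}\iota P_{H_B}$. If $X\in\mathcal L^{1/2}$, then Steps 1, 3 and 4, taken with $q=1$, apply without change. They show that the canonical intermediate algebra of $\mathcal M(H_A)\subset\mathcal M(H_B^\perp)$ is a type I factor, with vacuum entropy at most $4\sum_n\sqrt{s_n(X)}$.

## References

- **[BC]** P. Bueno, H. Casini, *Reflected entropy, symmetries and free fermions*, JHEP 05 (2020) 103; arXiv:2003.09546.
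- **[BKS]** M. Sh. Birman, L. S. Koplienko, M. Z. Solomyak, *Estimates of the spectrum of a difference of fractional powers of selfadjoint operators*, Izv. Vyssh. Uchebn. Zaved. Mat. 1975, no. 3, 3–10.
- **[BT]** B. Beckermann, A. Townsend, *On the singular values of matrices with displacement structure*, SIAM J. Matrix Anal. Appl. 38 (2017) 1227–1248.
- **[DFL]** S. Dutta, T. Faulkner, S. Lin, *The reflected entanglement spectrum for free fermions*, arXiv:2211.17255.
- **[DL]** S. Doplicher, R. Longo, *Standard and split inclusions of von Neumann algebras*, Invent. Math. 75 (1984) 493–536.
- **[Fo]** J. J. Foit, *Abstract twisted duality for quantum free Fermi fields*, Publ. RIMS 19 (1983) 729–741.
- **[Ha]** P. R. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969) 381–389.
- **[LX]** R. Longo, F. Xu, *Von Neumann entropy in QFT*, Commun. Math. Phys. 381 (2021) 1031–1054; arXiv:1911.09390.
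- **[Mc]** C. A. McCarthy, *$c_p$*, Israel J. Math. 5 (1967) 249–271.
- **[PS]** R. T. Powers, E. Størmer, *Free states of the canonical anticommutation relations*, Commun. Math. Phys. 16 (1970) 1–33.
- **[PW]** L. Panebianco, B. Wegener, *Entanglement entropy in CFT and modular nuclearity*, arXiv:2108.09074.
- **[Ri]** É. Ricard, *Fractional powers on noncommutative $L_p$ for $p<1$*, Adv. Math. 333 (2018) 194–211.
- **[RvD]** M. A. Rieffel, A. van Daele, *A bounded operator approach to Tomita–Takesaki theory*, Pacific J. Math. 69 (1977) 187–221.
- **[Wa]** A. Wassermann, *Operator algebras and conformal field theory III*, Invent. Math. 133 (1998) 467–538.
- **[X1]** F. Xu, *Some results on relative entropy in quantum field theory*, Commun. Math. Phys. 374 (2020) 1469–1482; arXiv:1810.10642.
- **[X2]** F. Xu, *Asymptotic analysis of von Neumann entropy in conformal field theory*, preprint (2021).
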